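\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\NG}{N\Gamma}
\newcommand{\cN}{\mathcal N}
\newcommand{\low}{\operatorname{low}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Stability ranges for nonorientable surfaces]{Sharp and secondary stability ranges for mapping class groups of nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

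\begin{document}

\begin{abstract}
We prove an integral secondary stability theorem of slope $\frac38$ for mapping class groups of nonorientable surfaces, going beyond the slope $\frac13$ obtained by Vistrup. After inverting $2$, we prove ordinary homological stability with slope $\frac12$. Integrally, we show that the slope $\frac13$ for ordinary stability is optimal, and we find the exact range for adding crosscaps in every homological degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N_{g,1}$ be the nonorientable surface of genus $g\ge1$ with one boundary circle, and let $S_{g,1}$ be the orientable one. We write $\NG_g$ and $\Gamma_g$ for their mapping class groups relative to the boundary. Boundary sum $\oplus$ with a M\"obius band or with a one-holed torus defines the \emph{crosscap} and \emph{torus hole stabilization maps}
\[
\sigma\colon\NG_{g-1}\to\NG_g,\qquad \tau\colon\NG_{g-2}\to\NG_g .
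\]
Relative homology is taken along these maps, with integer coefficients unless others are shown.

For orientable surfaces, Harer's stability theorem \cite{Harer} was sharpened by Ivanov \cite{Ivanov} and Boldsen \cite{Boldsen}. Galatius, Kupers and Randal-Williams \cite[Theorem B(i)]{GKRW} proved that
\begin{equation}\label{eq:harer}
H_d(\Gamma_g,\Gamma_{g-1})=0\quad\text{for }3d<2g .
\end{equation}
They also showed that beyond this range the relative groups are periodic, with period $3$ in $g$ and $2$ in $d$, in a range of slope $\frac34$.

For nonorientable surfaces, Wahl \cite{Wahl} proved stability with slope $\frac14$, and Randal-Williams \cite{RW} with slope $\frac13$. Vistrup \cite[Theorem A]{V} then studied the map
\begin{equation}\label{eq:vistrup}
H_d(\NG_{g-1},\NG_{g-3})\longrightarrow H_d(\NG_g,\NG_{g-2})
\end{equation}
induced by adding a crosscap, with an extra orientable summand in the source when $g$ is odd. He proved that it is onto for $\frac dg<\frac13$ and bijective for $\frac{d+1}g<\frac13$; in the latter range both sides vanish. These are the best ranges of which we are aware, and all of them stop at the line $d=g/3$. Our first theorem crosses that line, using a map which raises the homological degree.

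\begin{main}\label{thm:A}
Let $g\ge9$. The secondary stabilization map of Section~\ref{sec:map},
\[
\varphi_*\colon H_{d-2}(\NG_{g-6},\NG_{g-8})\longrightarrow H_d(\NG_g,\NG_{g-2}),
\]
is surjective if $\frac d{g-2}<\frac38$ and an isomorphism if $\frac{d+1}{g-2}<\frac38$.
\end{main}

Away from the prime $2$ much more is true.

\begin{main}\label{thm:B}
We have
\begin{align*}
H_d(\NG_g,\NG_{g-1};\Z[\tfrac12])&=0\quad\text{for }g\ge2d+3,\\
H_d(\NG_g,\NG_{g-2};\Z[\tfrac12])&=0\quad\text{for }g\ge2d+4.
\end{align*}
\end{main}

So after inverting $2$, the map \eqref{eq:vistrup} is an isomorphism, between zero groups, in a range of slope $\frac12$. The same holds for its companion in \cite[Theorem C]{V}. Theorem~\ref{thm:twisted} below is a version with twisted coefficients.

It is necessary to invert $2$ here.

\begin{main}\label{thm:C}
Let $d\ge1$. The group $H_d(\NG_g,\NG_{g-1})$ is zero for $g\ge3d+2$ and nonzero for $g=3d+1$.
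\end{main}

The new part is the nonvanishing; we deduce the vanishing from \cite{V}. For $d=1,2$ the nonvanishing can be read off from the known groups $H_1(\NG_g)$, listed in \cite[\S4.2]{V}. (These two cases already show that the range printed in \cite[\S1.4(iv)]{RW} must be shifted by one. We do not use that statement.)

\begin{maincor}\label{cor:D}
If $d\ge2$ is even and $g=3d$, then \eqref{eq:vistrup} is not surjective. In particular $H_d(\NG_{3d},\NG_{3d-2})\neq0$.
\end{maincor}

Thus the inequality $\frac dg<\frac13$ in Vistrup's theorem cannot be relaxed for his map, and infinitely many of the isomorphisms in Theorem~\ref{thm:A} are between nonzero groups.

Two slopes are left undetermined. With $2$ inverted, the optimal slope lies between $\frac12$ and $\frac23$ (Remark~\ref{rem:twothirds}), and we do not know its value. The slope $\frac38$ in Theorem~\ref{thm:A} is inherited from the orientable case, and we do not claim that it is optimal.

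\subsection{The secondary stabilization map}\label{sec:map}

Our chain complexes carry an additional grading, the \emph{weight}. We write $H_{n,d}$ for homology in weight $n$ and degree $d$, and $[j]$ for the shift in degree. Put
\[
R=\bigoplus_{g\ge0}C_*(B\Gamma_g),\qquad N=\bigoplus_{g\ge1}C_*(B\NG_g),
\]
with $\Gamma_g$ in weight $2g$ and $\NG_g$ in weight $g$. Using groupoids of surfaces as models, as in \cite[\S2]{V}, boundary sum makes $R$ an algebra and $N$ a right $R$-module. We denote mapping cones by $R/\tau$, $N/\sigma$, and so on.

Galatius, Kupers and Randal-Williams \cite[Theorem A and \S5]{GKRW} construct a self-map $\varphi$ of the left $R$-module $R/\tau$, raising weight by $6$ and degree by $2$. Its cone $C_\varphi$ satisfies
\begin{equation}\label{eq:cphi}
H_{n,d}(C_\varphi)=0\quad\text{for }8d<3n .
\end{equation}
Fix any such $\varphi$. The derived tensor product $N\otimes_R(R/\tau)$ is $N/\tau$, and $\varphi_*$ is the map induced on its homology by $N\otimes_R\varphi$.

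\subsection{Organization of the paper}

\begin{enumerate}
\item In Section~\ref{sec:module} we show that the poset of orientable boundary summands of a nonorientable surface is highly acyclic, and deduce Theorem~\ref{thm:A}.
\item In Section~\ref{sec:failure} we prove Theorem~\ref{thm:C} and Corollary~\ref{cor:D}, using the Johnson class of the orientation double cover.
\item In Section~\ref{sec:away} we prove Theorem~\ref{thm:B}, by an induction on the complex of nonseparating curves which treats all tensor powers of the first homology at once.
\end{enumerate}

\section{The module of nonorientable surfaces}\label{sec:module}

\subsection{Auxiliary complexes}

For a chain complex $C$, let $\low(C)$ be the least degree in which it has nonzero homology. For a simplicial complex or poset $X$, let $Z(X)$ be the augmented chain complex, graded so that a simplex with $\ell$ vertices has degree $\ell$. Put $\low(X)=\low(Z(X))$. An $(n-2)$-connected $X$ has $\low(X)\ge n$.

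Suppose $C'\subset C$, and $C/C'$ has a finite filtration whose quotients are sums of complexes $Z(L_\alpha)[\ell_\alpha]$. The long exact sequence gives
\begin{align}
\low(C)&\ge\min_\alpha\{\low(C'),\ \ell_\alpha+\low(L_\alpha)\},\label{eq:up}\\
\low(C')&\ge\min_\alpha\{\low(C),\ \ell_\alpha-1+\low(L_\alpha)\}.\label{eq:down}
\end{align}

For a compact connected surface $S$, let $h=h(S)$ be its genus if it is nonorientable and twice its genus otherwise. A \emph{system} is a set of isotopy classes of arcs or curves having representatives which are disjoint, apart from endpoints, and have connected complement. It is \emph{admissible} if the complement is also nonorientable. For a system $\alpha$ we write $S-\alpha$ for the cut surface, $\ell=|\alpha|$, and $h'=h(S-\alpha)$. Each cut lowers $h$ by at most $2$. Cutting along an arc between two different boundary circles does not lower $h$.

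\begin{theorem}[Wahl {\cite[\S3 and Theorem 5.4]{Wahl}}]\label{thm:wahl}
\leavevmode
\begin{enumerate}
\item Let $\Delta_0,\Delta_1\subset\partial S$ be disjoint nonempty finite sets, which together meet $\nu$ boundary circles. The complex $BX(S,\Delta_0,\Delta_1)$ of systems of arcs from $\Delta_0$ to $\Delta_1$ has $\low\ge h+\nu-1$.
\item For $S$ nonorientable, the complex $G(S,p)$ of admissible systems of one-sided loops based at $p\in\partial S$ has $\low\ge h-1$.
\item The complex $\mathcal C_0(S)$ of systems of curves has $\low\ge\fl{(h+1)/2}$.
\end{enumerate}
\end{theorem}

A superscript ``ad'' denotes the subcomplex of admissible systems. Wahl also works with such subcomplexes; the following form of the estimates suffices for us.

\begin{lemma}\label{lem:ad}
For $S$ nonorientable, $\low(BX^{\rm ad})\ge h-1$ and $\low(\mathcal C_0^{\rm ad})\ge\fl{(h-1)/2}$.
\end{lemma}

\begin{proof}
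If a system is not admissible, orient its complement, and let $\alpha$ consist of the members across which the orientation does not extend. A face is inadmissible exactly when it contains $\alpha$. So the quotient by the admissible subcomplex is the sum over such $\alpha$ of $Z(BX(S-\alpha))[\ell]$, respectively $Z(\mathcal C_0(S-\alpha))[\ell]$. In the first case all copies of the marked points are marked.

Cutting along an arc lowers $h+\nu$ by one, so the first summands have $\low\ge h$. The second have $\low\ge\ell+h'/2\ge h/2$. Apply \eqref{eq:down}.
\end{proof}

\subsection{Connectivity estimates for positive arcs}

Now equip each point of $\Delta_0\cup\Delta_1$ with a local orientation of $S$. Copies of a point in a cut surface inherit it. A path between marked points is \emph{positive} if it carries one local orientation to the other, and \emph{negative} otherwise. Let $A(S,\Delta_0,\Delta_1)\subset BX^{\rm ad}$ consist of the systems of positive arcs. A pair $(p_0,p_1)\in\Delta_0\times\Delta_1$ is \emph{straight} if it is joined by a positive path in $\partial S$.

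The complexes of \cite[Appendix A]{RW} impose a condition on the order of the arcs. We impose none.

\begin{proposition}\label{prop:positive}
For $S$ nonorientable, $\low(A(S,\Delta_0,\Delta_1))\ge\fl{(h-1)/2}$. If some pair is not straight, then $\low(A(S,\Delta_0,\Delta_1))\ge\fl{h/2}$.
\end{proposition}

\begin{proof}
We use induction on $-\chi(S)$.

\emph{Case 1: $\Delta_i=\{p_i\}$, on the same circle and not straight.}
Shrink a boundary path from $p_0$ to $p_1$ to a point $p$. The ends of a system of loops at $p$ are linearly ordered. Say that two loops are \emph{in series} if both ends of one precede both ends of the other. Then $A$ is the subcomplex of $G(S,p)$ of systems with no two loops in series.

The \emph{bad part} of a system consists of the loops which are in series with some other member. Filter $Z(G(S,p))$ by the size of the bad part. The systems with a given nonempty bad part $\alpha$ contribute $Z(A(S-\alpha,\Delta_0',\Delta_1'))[\ell]$. Here $\Delta_0'$ consists of the copies of $p$ preceding the second ends of all loops of $\alpha$, and $\Delta_1'$ of the copies following all their first ends. These sets are disjoint, and we orient them like $p_0$ and $p_1$ respectively.

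The first and last copies of $p$ are joined by a negative boundary path, so they do not form a straight pair. Cutting along two one-sided loops in series lowers $h$ by exactly $2$, so $h'\ge h-2\ell+2$. Hence $\ell-1+\fl{h'/2}\ge\fl{h/2}$, and \eqref{eq:down} applies.

\emph{Case 2: $\Delta_i=\{p_i\}$, straight or on different circles.}
Filter $Z(BX^{\rm ad})$ by the number of negative arcs. A nonempty admissible system $\alpha$ of negative arcs contributes $Z(A(S-\alpha))[\ell]$, with all copies of $p_0,p_1$ marked. A side of an arc of $\alpha$ is a negative boundary path, so some pair of copies is not straight.

If $p_0,p_1$ are on different circles, then $h'\ge h-2\ell+2$. If they are straight, the first cut is along a one-sided arc, and $h'\ge h-2\ell+1$. Thus $\ell-1+\fl{h'/2}$ is at least $\fl{h/2}$, respectively $\fl{(h-1)/2}$. Apply \eqref{eq:down} and Lemma~\ref{lem:ad}.

\emph{Case 3: the general case.}
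Choose a pair $(p_0,p_1)$, not straight if possible, and filter by the number of arcs which do not join $p_0$ to $p_1$. A nonempty system $\alpha$ of such arcs contributes $Z(A(S-\alpha))[\ell]$, with the copies of $p_0,p_1$ marked. This has
\[
\low\ge\ell+\fl{(h'-1)/2}\ge\fl{(h-1)/2},
\]
and the middle expression is at least $\fl{h/2}$ unless $h'=h-2\ell$.

If $h'=h-2\ell$, every cut divides a boundary circle in two, compatibly with the orientation along it. Copies of a pair which is not straight are then not straight, so $\low\ge\ell+\fl{h'/2}=\fl{h/2}$ in that case too. Apply \eqref{eq:up}.
\end{proof}

\subsection{Connectivity estimates for orientable splittings}

Let $S$ be nonorientable, and let $J\subset\partial S$ be an interval. Orient $S$ near $J$ and near each boundary circle not containing $J$. A \emph{piece} is an isotopy class of subsurfaces $T\subset S$ such that
\begin{itemize}
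\item $T$ is cut off by a single arc with endpoints $\partial J$;
\item $T$ contains $J$ and all the other boundary circles;
\item the given orientations extend to an orientation of $T$.
\end{itemize}
The remaining surface $S-T$ is nonorientable with connected boundary. The pieces form a poset $\bar P(S)$ under inclusion. If $\partial S$ is connected, the disk is a least element, and we let $P(S)$ be the poset of the other pieces.

\begin{theorem}\label{thm:pieces}
We have $\low(\bar P(S))\ge\fl{h/2}$. If $\partial S$ is connected, then $\low(P(S))\ge\fl{h/2}-1$.
\end{theorem}

The proof is a homological version of the nerve arguments of \cite[\S4]{GKRW} and \cite[\S2.3]{V}. The difference is that our arcs lie inside the piece.

\begin{proof}
We use induction on $-\chi(S)$. If $\partial S$ is connected, then $\bar P(S)$ is contractible; in this case put $\Pi=P(S)$ and choose $p_0,p_1\in J$. Otherwise put $\Pi=\bar P(S)$, and choose $p_0\in J$ and $p_1$ on another circle. Let $n$ be the asserted bound on $\low(\Pi)$. By Proposition~\ref{prop:positive}, the complex $A=A(S,p_0,p_1)$ has $\low(A)\ge n$.

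Let $D\subset Z(A)\otimes Z(\Pi)$ be spanned by the pairs $(\alpha,\,T_1<\dots<T_k)$ such that $\alpha$ lies in $T_1$ and does not separate it. Either entry may be empty, in which case there is no condition. This is a subcomplex.

First filter $D$ by the genus $\gamma$ of $T_1$. The empty chain gives the subcomplex $Z(A)$. For fixed $T_1=T$, the system $\alpha$ ranges over all of $BX(T,p_0,p_1)$, and the rest of the chain ranges over $P(S-T)$. By Theorem~\ref{thm:wahl} and induction, this contribution has
\[
\low\ge2\gamma+1+\bigl(\fl{(h-2\gamma)/2}-1\bigr)\ge n .
\]
So $\low(D)\ge n$.

Now filter $D$ by $\ell=|\alpha|$. The empty system gives the subcomplex $Z(\Pi)$. Fix $\alpha\neq\emptyset$. Its arcs are positive, so the given orientations extend over a neighborhood of $\alpha$. Cutting along $\alpha$ identifies the pieces which contain $\alpha$, and are not separated by it, with $\bar P(S-\alpha)$. The new interval is the complement, in its boundary circle, of the old boundary arc complementary to $J$.

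We have $h'\ge h-2\ell$ if $\partial S$ is connected, and $h'\ge h-2\ell+2$ otherwise. In both cases $\ell-1+\fl{h'/2}\ge n$, and \eqref{eq:down} finishes the proof.
\end{proof}

\subsection{Consequences for module homology}

Let $Q=N\otimes_R\Z$ be the derived module of indecomposables.

\begin{corollary}\label{cor:Q}
$H_{g,d}(Q)=0$ if $d<\fl{g/2}-1$, and also if $(g,d)$ is $(3,0)$ or $(5,1)$.
\end{corollary}

\begin{proof}
The group $\NG_g$ acts transitively on the chains in $P(N_{g,1})$ with given genera. The stabilizer of a chain is the product of the mapping class groups of the parts into which it cuts the surface. So in weight $g$, the bar construction computing $Q$ is the complex of chains on $\NG_g$ with coefficients in $Z(P(N_{g,1}))$; compare \cite[\S2.1]{V}. Theorem~\ref{thm:pieces} gives the first claim.

The map $R/\tau\to\Z$ is an isomorphism on $H_0$, so $N/\tau\to Q$ is onto on $H_0$ and $H_1$. Clearly $H_0(\NG_3,\NG_1)=0$. Also $H_1(\NG_5,\NG_3)=0$, since $H_1(\NG_5)$ is generated by a Dehn twist and a crosscap transposition, both supported in $N_{3,1}$ \cite[\S4.2]{V}.
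\end{proof}

If $E$ is a left $R$-module, filtering $E$ by weight filters $N\otimes_RE$ with associated graded $Q\otimes E$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Corollary~\ref{cor:Q}, $H_{g,d}(Q)\ne0$ implies $8d-3g\ge-6$. With \eqref{eq:cphi}, this shows that $H_{g,d}(N\otimes_RC_\varphi)=0$ for $8d<3(g-2)$. As $N\otimes_RC_\varphi$ is the cone of $N\otimes_R\varphi$, the theorem follows from the long exact sequence.
\end{proof}

\begin{corollary}\label{cor:odd}
$H_d(\NG_g,\NG_{g-2})=0$ for odd $g\ge3d+2$.
\end{corollary}

\begin{proof}
For odd $g$, Corollary~\ref{cor:Q} shows that $H_{g,d}(Q)\neq0$ implies $3d-g\ge-1$. Take $E=R/\tau$, which lies in even weights, and use \eqref{eq:harer}.
\end{proof}

\section{Failure of stability on the line of slope $\frac13$}\label{sec:failure}

Morita \cite{M03} found relations among tautological classes by noting that powers of a class with values in $\Lambda^3H_1$ vanish when the rank of $H_1$ is too small. We apply his idea to half of the homology of the orientation double cover.

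\subsection{The Johnson class}

Let $\Sigma$ be an oriented surface with one boundary circle, and put $H=H_1(\Sigma;\Q)$. The Malcev Lie algebra of the two-step nilpotent quotient of $\pi_1\Sigma$ is an extension
\[
0\to\Lambda^2H\to\mathfrak g\to H\to0
\]
of $\Gamma(\Sigma)$-modules. A linear section $s$ gives a cocycle $c(f)=fsf^{-1}-s\in\Hom(H,\Lambda^2H)$. Identify $H^*$ with $H$ by the intersection form and take the wedge product. This gives a class
\[
\xi_\Sigma\in H^1(\Gamma(\Sigma);\Lambda^3H),
\]
which is a nonzero multiple of Morita's extension \cite{M93} of the Johnson homomorphism. It changes sign with the orientation of $\Sigma$. We need three further properties.

\begin{enumerate}
\item[(J1)] If $\Sigma_i\subset\Sigma$ are disjoint subsurfaces with connected boundary, then $\xi_\Sigma$ restricts to $\sum\xi_{\Sigma_i}$ on $\prod\Gamma(\Sigma_i)$. To see this, choose $s$ compatibly with a free product decomposition of $\pi_1\Sigma$.
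\item[(J2)] On a bounding pair map, $\xi_\Sigma$ takes a nonzero multiple of the value $\beta\wedge\omega$. Here $\beta$ is the class of the two curves, and $\omega$ is a symplectic bivector of the subsurface they bound \cite{J}.
\item[(J3)] In genus $3$, the square $\xi_\Sigma^2\in H^2(\Gamma_3;\Lambda^6H)=H^2(\Gamma_3;\Q)$ is nonzero.
\end{enumerate}

For (J3), expand the determinant on $H$ as a Pfaffian, a signed sum of $15$ contractions. On $\Lambda^3H\otimes\Lambda^3H$, nine of the terms equal the contraction along the dumbbell graph and six equal the contraction along the theta graph, up to one overall sign for each graph.

By Kawazumi and Morita \cite{KM} (see also \cite[Example 4.5]{MP}), these two contractions of the square are $-\kappa_1-4g(g-1)e$ and $-\kappa_1+6ge$, up to a common nonzero factor. Here $e$ is the Euler class at a marked point, which vanishes for a surface with fixed boundary. So $\xi_\Sigma^2$ is a nonzero multiple of $(9\pm6)\kappa_1$, and $\kappa_1\ne0$ in $H^2(\Gamma_3;\Q)$.

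Now let $S=N_{g,1}$. Let $\hat S$ be its orientation double cover with one of the two boundary circles capped off. It has genus $g-1$, and lifting gives a homomorphism $\NG_g\to\Gamma(\hat S)$. The deck involution $\theta$ splits $H=H_1(\hat S;\Q)$ into eigenspaces $H^+\oplus H^-$. Since $\theta$ reverses orientation, both are Lagrangian, of dimension $g-1$. Pulling back $\xi_{\hat S}$ and projecting gives
\[
\xi^-\in H^1(\NG_g;\Lambda^3H^-).
\]
Take $g=3d+1$. Then $(\xi^-)^d$ has coefficients in the line $\Lambda^{3d}H^-$.

\begin{lemma}\label{lem:restrict}
The class $(\xi^-)^d$ restricts to zero on $\NG_{g-1}$.
\end{lemma}

\begin{proof}
Write $S=S'\oplus N_{1,1}$. Then $\hat S$ is obtained from the double cover $\tilde S'$ by attaching a band between its two boundary circles. Let $\delta$ be the based loop around the circle which contains the basepoint. It is fixed by $\Gamma(S')$, and its homology class is a nonzero element of $H^+$. We have
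\[
V:=H_1(\tilde S';\Q)=\delta^\perp=H^+\oplus V^-,\qquad\dim V^-=g-2<3d .
\]

Choose $s$ to send $V$ into the subalgebra generated by $\pi_1\tilde S'$, and $[\delta]$ to $\log\delta$. For $f\in\Gamma(S')$ we then have $c(f)(V)\subset\Lambda^2V$ and $c(f)(\delta)=0$. The class $\xi^-$ involves only the component of $c$ in $\Hom(H^+,\Lambda^2H^-)$. On $\Gamma(S')$ this component lies in
\[
\Hom(H^+/\delta,\Lambda^2V^-)=V^-\otimes\Lambda^2V^- .
\]
So the restriction of $\xi^-$ comes from $\Lambda^3V^-$, and $\Lambda^{3d}V^-=0$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
The class $(\xi^-)^d$ is nonzero.
\end{lemma}

\begin{proof}
Let $T\subset S$ be an orientable subsurface with connected boundary, and identify it with one of its two lifts. By (J1), $\xi_{\hat S}$ restricts to $\xi_T-\theta_*\xi_T$ on $\Gamma(T)$, the sign arising because $\theta$ reverses orientation. The projection to $H^-$ embeds $H_1(T;\Q)$, and $\theta$ acts as $-1$ on $\Lambda^3H^-$. Hence $\xi^-$ restricts to $2\xi_T$.

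If $d=2m$, write $S=N_{1,1}\oplus T_1\oplus\dots\oplus T_m$ with each $T_i$ of genus $3$. Then $H^-=\bigoplus H_1(T_i;\Q)$. The classes $\xi_i=\xi_{T_i}$ commute and satisfy $\xi_i^3=0$. So on $\prod\Gamma(T_i)$, the class $(\xi^-)^d$ is a nonzero multiple of $\xi_1^2\cdots\xi_m^2$. This is nonzero by (J3) and the K\"unneth theorem.

If $d=2m+1$, write $S=N_{2,1}\oplus T$, where $T=T_0\oplus T_1\oplus\dots\oplus T_m$, with $T_0$ of genus $1$ and the others of genus $3$. Let $t$ be the Dehn twist about the two-sided nonseparating curve $b\subset N_{2,1}$. As $S-b$ is orientable, $t$ lifts to a bounding pair map. The class $\beta$ of the pair satisfies $\theta\beta=-\beta$, and $H^-=\Q\beta\oplus H_1(T;\Q)$.

By (J2), the restriction of $\xi^-$ to $\langle t\rangle\times\prod_{i\ge1}\Gamma(T_i)$ is
\[
a\,t^*\otimes(\beta\wedge\omega_T)+2\textstyle\sum_{i\ge1}\xi_i,\qquad a\neq0,
\]
where $t^*$ generates $H^1(\langle t\rangle;\Q)$. Its $d$-th power is a nonzero multiple of $t^*\otimes(\beta\wedge\omega_{T_0})\cdot\xi_1^2\cdots\xi_m^2\neq0$.
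\end{proof}

\subsection{Proof of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We begin with the vanishing. Let $U$ be the complex of chains on the groupoid of all surfaces with one boundary circle, weighted by $h$. Vistrup \cite[Theorem 5.3]{V} proves that $H_{n,j}(U/(\sigma,\tau))=0$ for $3j<n$ and $n\ge4$. So $\tau$ is injective on $H_{g,d}(U/\sigma)$ for all $g\ge3d+2$.

Every class in $H_d(\NG_g,\NG_{g-1})$ is killed by a power of $\tau$, by Wahl's stability theorem. For $g\ge3d+2$ it therefore maps to zero in $H_{g,d}(U/\sigma)$. If $g$ is even, the relative group is a summand of $H_{g,d}(U/\sigma)$, and we are done.

If $g=2G+1$, the class comes from $H_d(\Gamma_G)$, and hence from $H_d(\Gamma_{G-1})$ by \eqref{eq:harer}. Since $S_{1,1}\oplus N_{1,1}\cong N_{3,1}$, the subgroup $\Gamma_{G-1}\subset\NG_g$ is conjugate into $\NG_{g-1}$. So the class is zero.

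Now let $g=3d+1$. The space $H^-$ contains an invariant lattice, so $\Lambda^{3d}H^-=L\otimes\Q$, where $L$ is $\Z$ with an action by signs. By Lemmas~\ref{lem:restrict} and~\ref{lem:nonzero},
\[
H^d(\NG_g,\NG_{g-1};L\otimes\Q)\neq0 .
\]
Thus the finitely generated group $H_d(\NG_g,\NG_{g-1};L)$ has positive rank. The module $L/2$ is trivial, so $H_d(\NG_g,\NG_{g-1};\F_2)\neq0$. We have just shown that $H_{d-1}(\NG_g,\NG_{g-1})=0$, the case $d=1$ being trivial. The universal coefficient theorem now gives $H_d(\NG_g,\NG_{g-1})\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $N/(\sigma,\tau)$ be the total cofiber of the square defining \eqref{eq:vistrup}, and let $g=3d$. By Theorem~\ref{thm:C}, $H_{g-2,d-1}(N/\sigma)\neq0$ and $H_{g,d-1}(N/\sigma)=0$. So $H_{g,d}(N/(\sigma,\tau))\neq0$. In the exact sequence
\[
H_{g-1,d}(N/\tau)\to H_{g,d}(N/\tau)\to H_{g,d}(N/(\sigma,\tau))\to H_{g-1,d-1}(N/\tau),
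\]
the last group vanishes by Corollary~\ref{cor:odd}, as $g-1$ is odd. So the first map is not onto.
\end{proof}

\section{Stability away from $2$}\label{sec:away}

In this section $\kk=\Z[\frac12]$. For a surface $S$, let $\tilde S$ be its space of local orientations, with deck involution $\theta$, and put $H(S)=H_1(\tilde S;\kk)$. Let $\cN_g$ be the groupoid of surfaces diffeomorphic to $N_{g,1}$ whose boundary is a fixed square; it is empty for $g\le0$. Put
\[
M_r=\bigoplus_gC_*(\cN_g;H^{\otimes r}).
\]
Let $\sigma$ attach a crosscap along the left edge of the square, and let $\tau$ attach a torus hole along the right edge. These operations commute with each other and with attachments along the top edge. Set $K_r=M_r/\sigma$ and $\bar K_r=K_r/\tau$, and write
\[
e(g,d,r)=2d-g+2+r .
\]

\begin{theorem}\label{thm:twisted}
$H_{g,d}(K_r)=0$ whenever $e(g,d,r)<0$.
\end{theorem}

We argue by induction on $g$, for all $r$ at once. For the rest of the proof fix $g,q,r$ with $e:=e(g,q,r)\le-1$, and assume the theorem in all smaller weights. The same vanishing then holds for $\bar K$ in those weights. The letter $X$ stands for either $K$ or $\bar K$.

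The main point is the following. In the critical degree, a handle may be replaced by two crosscaps, and one of these can be held still near the boundary. We begin with a standard observation; compare \cite{RWW}.

\begin{lemma}\label{lem:sigma}
The map $\sigma'\colon H_{g-1,q}(X_r)\to H_{g,q}(X_r)$ which attaches a crosscap along the top edge is zero.
\end{lemma}

\begin{proof}
Write $X_r=Y/\sigma$, where $Y$ is $M_r$ or $M_r/\tau$. Sliding the crosscap around the top left corner gives a homotopy $\sigma'\simeq\sigma$ on $Y$. So $\sigma'$ factors as
\[
H_{g-1,q}(Y/\sigma)\xrightarrow{\ \partial\ }H_{g-2,q-1}(Y)\xrightarrow{\ u\ }H_{g,q}(Y)\longrightarrow H_{g,q}(Y/\sigma),
\]
where $u\in H_1(\NG_2)$ is the class of a loop exchanging the two crosscaps. Since $e(g-2,q-1,r)=e<0$, every element of the second group has the form $\sigma y$. Boundary sum is homotopy commutative, so $u\sigma y=\sigma uy$, which dies in the last group.
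\end{proof}

\subsection{Surfaces with curves}

Let $\cN^{a,b}_g$ be the groupoid of surfaces $S\in\cN_g$ with an admissible system of $a$ one-sided and $b$ two-sided curves. Let $\hat\cN^{a,b}_g$ be the variant in which the curves are ordered and have parametrized tubular neighborhoods. Form complexes $X^{a,b}$ and $\hat X^{a,b}$ from these groupoids as we formed $X_r$ from $\cN_g$, with coefficients $H(S)^{\otimes r}$. For $X^{a,b}$, twist the coefficients by the sign of the permutation of the curves.

Similarly, form $X^{\rm Kl}$ from surfaces with a parametrized copy of $N_{2,1}$ having nonorientable complement. The two-sided nonseparating curve in $N_{2,1}$ gives a map $X^{\rm Kl}\to\hat X^{0,1}$, and the two crosscaps give a map $X^{\rm Kl}\to\hat X^{2,0}$.

Some of the curves are called \emph{standard} in a homology class if the class is in the image of the map which attaches them along the top edge. Here a one-sided curve is attached as the core of a crosscap, and a two-sided curve as a fixed nonseparating curve in a torus hole.

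\begin{lemma}\label{lem:curves}
Let $a+b\ge1$, and put $g_0=g-a-2b$ and $e_0=e(g_0,d,r)$.
\begin{enumerate}
\item If $e_0<0$, then $H_{g,d}(\hat X^{a,b})=H_{g,d}(X^{a,b})=0$.
\item If $e_0\le1$, then $H_{g,d}(\hat X^{a,b})\to H_{g,d}(X^{a,b})$ is onto, and its source is generated by classes in which all curves but one are standard. If $e_0=0$, all curves may be taken to be standard.
\item If $e_0\le1$ and $(a,b)=(0,1)$, then $H_{g,d}(X^{\rm Kl})\to H_{g,d}(X^{0,1})$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove the neighborhoods of the curves and cap off with $n=a+2b$ disks, obtaining $S_0\in\cN_{g_0}$. This gives a fiber sequence
\[
\Conf_n(S_0)\to B\hat\cN^{a,b}_g\to B\cN_{g_0},
\]
compatible with $\sigma$ and $\tau$. The fiber is the space of $n$ ordered, disjoint, parametrized disks in $S_0$. We describe its chains, with coefficients in $H(S)^{\otimes r}$, as a complex of coefficient systems on $\cN_{g_0}$.

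Say that $H(S_0)^{\otimes r'}[j]$ has \emph{cost} $2j+r-r'$. It contributes the groups $H_{g_0,d-j}(X_{r'})$. By induction these vanish when the cost exceeds $e_0$.

The module $H(S)$ has a three-step filtration, by the span of the lifts of the curves and by the image of the homology of their complement. The associated graded is
\[
H(S_0)\oplus\bigoplus_cU_c ,
\]
with one free $\kk$-module $U_c$, carrying the trivial action, for each curve $c$. Give $H(S)^{\otimes r}$ the induced filtration. Each tensor factor lying in some $U_c$ adds $1$ to the cost.

The space $\Conf_n(S_0)$ is an iterated bundle. Its fibers are, up to homotopy, the frame bundles of $S_0$ with some disks removed. Each is a circle bundle over the orientation cover, which is connected. Removing disks extends $H(S_0)$ by a trivial module. So the chains of each fiber have a natural filtration with quotients
\[
\kk,\qquad H(S_0)[1],\qquad\text{and sums of }\ \kk[1],\ H(S_0)[2],\ \kk[2].
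\]
These add $0$, $1$, and at least $2$ to the cost, respectively. All costs are therefore nonnegative, which proves (1) for $\hat X^{a,b}$.

Suppose $e_0\le1$. Then all terms have zero homology in degrees below $d$, so $H_d$ is right exact on the filtrations, and terms of cost at least $2$ can be ignored. By the preceding description, the fiber of the map from $C_*(\Conf_n(S_0))$ to the $1$-truncation of $C_*(\tilde S_0^{\,n})$ is built from such terms. We may therefore use this truncation, whose homology is $\kk\oplus H(S_0)^{\oplus n}[1]$.

It follows that $H_{g,d}(\hat X^{a,b})$ has a natural filtration whose quotients are quotients of sums of the groups
\[
A=H_{g_0,d}(X_r),\qquad B_i=H_{g_0,d-1}(X_{r+1}),\qquad C_c=H_{g_0,d}(X_{r-1})\otimes U_c .
\]
There is one $B_i$ for each disk, and $r$ copies of $C_c$ for each curve. The groups $B_i$ and $C_c$ vanish if $e_0=0$.

Attaching standard curves respects the filtrations, and on $\tilde S_0^{\,n}$ it is the inclusion of the factors belonging to the other curves. It is thus the identity on $A$ and on the $B_i$ and $C_c$ which belong to the other curves. Each of these groups belongs to at most one curve, so the statements about generation in (2) follow.

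The homotopy fiber of $B\hat\cN_g^{a,b}\to B\cN_g^{a,b}$ is the group of reorderings and reparametrizations of the neighborhoods. Its Serre spectral sequence gives (1) for $X^{a,b}$. It also shows, for $e_0\le1$, that $H_{g,d}(X^{a,b})$ is the module of coinvariants of $H_{g,d}(\hat X^{a,b})$ under the group of components. This completes (2).

For (3), the group of components is $(\Z/2)^2$, so taking coinvariants is exact. Orient both disks using an orientation of the annulus. The group then acts on $B_1\oplus B_2$ by the swap and by $(\theta,\theta)$, where $\theta$ acts on the last tensor factor. The map $(z_1,z_2)\mapsto(1+\theta)(z_1+z_2)$ identifies the coinvariants with $(1+\theta)B_1$.

The analysis above applies equally to $X^{\rm Kl}$, with one disk in $S_0$ and the same filtration of $H(S)$. It gives groups $A$, $B$ and $C_c$, and the map to $\hat X^{0,1}$ is the identity on $A$ and $C_c$. The two disks now lie in a common disk of $S_0$ and are joined by a nonorientable handle. So $B\to B_1\oplus B_2$ is $z\mapsto(z,\theta z)$. On coinvariants this becomes $z\mapsto2(1+\theta)z$, which is onto.
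\end{proof}

\begin{lemma}\label{lem:forget}
The maps $H_{g,q}(X^{1,0})\to H_{g,q}(X_r)$ and $H_{g,q}(X^{0,1})\to H_{g,q}(X_r)$ which forget the curve are zero.
\end{lemma}

\begin{proof}
For the first map, $e_0=e+1\le0$. By Lemma~\ref{lem:curves} the curve may be taken to be standard, so the image lies in that of $\sigma'$.

For the second, $e_0=e+2\le1$. By Lemma~\ref{lem:curves}(3), the image equals that of $X^{\rm Kl}$, and so lies in that of $\hat X^{2,0}$. The value of $e_0$ for $\hat X^{2,0}$ is the same. By Lemma~\ref{lem:curves}(2), $H_{g,q}(\hat X^{2,0})$ is generated by classes with a standard crosscap. So again the image lies in that of $\sigma'$, and Lemma~\ref{lem:sigma} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twisted} and Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
Form a complex $F$ in the same way as $K_r$, but with coefficients $H(S)^{\otimes r}\otimes Z(\mathcal C_0^{\rm ad}(S))$, and put $\bar F=F/\tau$. Since $q\le(g-3)/2$, Lemma~\ref{lem:ad} gives
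\begin{equation}\label{eq:F}
H_{g,q}(F)=0 .
\end{equation}
Filtering by the number of curves gives
\[
F_0=K_r,\qquad F_\ell/F_{\ell-1}=\bigoplus_{a+b=\ell}K^{a,b}[\ell],
\]
and likewise for $\bar F$.

Adjoining a fixed nonseparating curve in the new torus hole defines a nullhomotopy $\eta$ of $\tau\colon F\to F$. It yields a chain map $\pi\colon\bar F\to F$ with $\pi(\bar F_\ell)\subset F_{\ell+1}$. Let $Y$ be the cone of the restriction $\pi\colon\bar K_r=\bar F_0\to F$.

\emph{Claim: $\pi$ induces a surjection $H_{g,q+1}(\bar F_1/\bar F_0)\to H_{g,q+1}(Y)$.}

For $\ell\ge1$, the group $H_{g,q+1}(K^{a,b}[\ell])$ has $e_0=e+2-a\le1-a$. It vanishes for $a\ge2$, and the groups in lower degrees vanish for all $a$.

A class in which two two-sided curves are standard is zero. Indeed, braiding the two torus holes exchanges these curves and fixes the rest of the surface. Because of the sign twist, the class equals its own negative.

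Lemma~\ref{lem:curves}(2) therefore shows that $H_{g,q+1}(F_\ell/F_{\ell-1})=0$ for $\ell\ge3$. For $\ell=2$, it shows that this group is generated by classes with a standard two-sided curve. After sliding the torus hole from the top edge to the right edge, these are the classes in the image of
\begin{equation}\label{eq:eta}
\eta\colon H_{g-2,q}(F_1/F_0)\to H_{g,q+1}(F_2/F_1).
\end{equation}

Filter $Y$ by the cones $Y_\ell$ of $\bar K_r\to F_\ell$, for $\ell\ge1$. We have just seen that $Y_2\to Y$ is onto on $H_{g,q+1}$.

In weight $g$, the complex $\bar F_1/\bar F_0$ has the subcomplex $(F_1/F_0)(g)$, with quotient $(F_1/F_0)(g-2)[1]$. The subcomplex maps to $Y_1$, which is equivalent to the cone of $\eta\colon K_r(g-2)[1]\to(F_1/F_0)(g)$. This map is onto on $H_{q+1}$, because $H_{g-2,q-1}(K_r)=0$. The quotient maps to $Y_2/Y_1$ by \eqref{eq:eta}, which is also onto. Every class of the quotient in degree $q+1$ lifts to $\bar F_1/\bar F_0$, since $H_{g,q}(F_1/F_0)=0$. This proves the claim.

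By \eqref{eq:F}, the boundary map $H_{g,q+1}(Y)\to H_{g,q}(\bar K_r)$ is onto. Its composite with the surjection of the claim is the forgetful map
\[
H_{g,q}(\bar K^{1,0}\oplus\bar K^{0,1})\to H_{g,q}(\bar K_r),
\]
which is zero by Lemma~\ref{lem:forget}. So $H_{g,q}(\bar K_r)=0$, and $\tau\colon H_{g-2,q}(K_r)\to H_{g,q}(K_r)$ is onto. But $\tau$ factors through $H_{g,q}(K^{0,1})$, so it is zero by Lemma~\ref{lem:forget}. Hence $H_{g,q}(K_r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first statement is Theorem~\ref{thm:twisted} for $r=0$. It implies that $H_{g+1,d+1}(\bar K_0)=0$ for $g\ge2d+4$. So for all such $g$, the map $\sigma$ is injective on $H_{g,d}(M_0/\tau)=H_d(\NG_g,\NG_{g-2};\kk)$. These groups vanish for large $g$ by Corollary~\ref{cor:odd}, at least along the odd values of $g$. Hence they vanish for all $g\ge2d+4$.
\end{proof}

\begin{remark}\label{rem:twothirds}
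Even rationally, the slope cannot exceed $\frac23$. The stable rational cohomology of $\NG_g$ is a polynomial algebra on classes $\zeta_i$ of degree $4i$ \cite{Wahl}. On the orientation covers of a bundle of closed surfaces, one has $\kappa_{2i}=2\zeta_i$ and $\kappa_{2i+1}=0$ rationally.

For $g=6i$ these covers have genus $6i-1$. By Morita's theorem \cite{M03}, $\kappa_{2i}$ is then a polynomial in $\kappa_1,\dots,\kappa_{2i-1}$. So $\zeta_i$ becomes decomposable on $\NG_{6i}$, and $H_{4i}(\NG_g,\NG_{g-1};\Q)\neq0$ for some $g>6i$.
\end{remark}

\end{document}
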